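\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,left=.92in,right=.92in,top=.84in,bottom=.84in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.}\ }{\unskip\nobreak\hfill\(\square\)\par\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{center}
{\LARGE\bfseries Diagonal and Smith forms of the\\[.16em]
two-variable meander matrices with defects\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We diagonalize over \(\mathbb Z[X,Y]\) the Gram matrix of every cell module
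of the two-coloured Temperley--Lieb algebra, with \(n\) points and any number
\(m\) of defects. The case \(m=0\) is Argunov's special Smith form of the
chromatic-join matrix. Each diagonal entry is read from the last visits of a
lattice path to the multiples of \(2,3,\dots\). The row operation is
unitriangular and is built from commuting projections whose poles can be
cleared by B\'ezout identities. A Smith form exists if and only if \(m\le1\)
or \(n-m<4\ell\), where \(\ell\) is the least positive integer not dividing
\(m+1\). As a consequence, the Gram matrix of every Specht module with two
rows or two columns is diagonalizable over \(\mathbb Z[q,q^{-1}]\), and we
determine which of these matrices have a Smith form. With three colours a
diagonal form need not exist.
\end{abstract}

\section{Link states and paths}

Let \(n\ge m\ge0\) with \(n-m=2s\) even, and put \(u=m+1\). A
\emph{link state} consists of \(n\) points on a line, \(s\) arcs joining
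pairs of them, and \(m\) rays leaving the other points, all drawn disjointly
in a half-plane. The rays are its \emph{defects}. Glue a state \(P\) to the
mirror image of a state \(Q\), and colour the regions alternately, the
leftmost one white. Suppose that \(a\) closed loops are black on their inner
side and \(a'\) are white on their inner side. Over \(R=\ZZ[X,Y]\) define
\[
 G_{n,m}(X,Y)_{P,Q}=
 \begin{cases}
 X^aY^{a'},&\text{every defect of \(P\) is connected to a defect of \(Q\)},\\
 0,&\text{otherwise}.
 \end{cases}
\]
A Smith form of a square matrix is an equivalent diagonal matrix in which
each entry divides the next. It is \emph{special} if both transformations
can be taken with determinant \(1\).

We identify \(P\) with its path of \emph{levels} \(p_0=1,p_1,\dots,p_n=u\).
Here \(p_i=p_{i-1}-1\) if the point \(i\) is the right end of an arc, and
\(p_i=p_{i-1}+1\) otherwise. Every path of positive levels from \(1\) to
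\(u\) with steps \(\pm1\) arises once. The number of these paths is
\(N(n,u)=\binom ns-\binom n{s-1}\), and we put \(N(n,u)=0\) for \(u>n+1\).
Appending a step to \(P\) gives \(P\up\) or \(P\dn\). Write \(Q<P\) if \(Q\)
rises at the last step where the two paths move in different directions.
Rows and columns are listed in this order.

Put \(\Theta_2=X\). For \(d>2\) put \(\Theta_d=B_d(XY)\), where \(B_d\) is the
minimal polynomial of \(4\cos^2(\pi/d)\). Define \([0]=0\), \([1]=1\) and
\[
 [v+1]=X[v]-[v-1]\quad(v\text{ odd}),\qquad
 [v+1]=Y[v]-[v-1]\quad(v\text{ even}).
\]
Call two integers \emph{incomparable} if neither divides the other. By
\cite[Lemmas 3.2, 3.4 and 3.5]{hazi}, the \(\Theta_d\) are pairwise
nonassociate primes of \(R\), and
\begin{equation}
 [v]=\prod_{d\mid v,\ d>1}\Theta_d,\qquad\quad
 (\Theta_d,\Theta_e)=R\quad\text{for incomparable }d,e. \label{eq:theta}
\end{equation}
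At \(X=Y=w+w^{-1}\) the factor \(\Theta_d\) becomes
\(w^{-\varphi(d)}\Phi_d(w^2)\), with \(\Phi_d\) the cyclotomic polynomial.

\section{The two-variable form with defects}
\label{sec:form}

For \(d\ge2\) let \(r_d(P)\) be the last level of \(P\) that is divisible by
\(d\), or \(0\) if there is none. For a path ending at level \(u\) put
\[
 S(P)=\{d\ge2: r_d(P)>u\},\qquad D_P=\prod_{d\in S(P)}\Theta_d .
\]
Thus \(d\in S(P)\) when the path, read backwards, meets its first multiple of
\(d\) above \(u\). No divisor of \(u\) lies in \(S(P)\).

\begin{theorem}\label{thm:diagonal}
For all \(n\) and \(m\) there are a lower unitriangular matrix \(L\) and a
matrix \(V\) of determinant \(1\), both over \(\ZZ[X,Y]\), such that
\[
              L\,G_{n,m}(X,Y)=DV,\qquad D=\diag(D_P).
\]
\end{theorem}

Let \(\mu_d(n,u)\) count the paths with \(d\in S(P)\). It vanishes if
\(d\mid u\). Otherwise, as shown in Section~\ref{sec:det},
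\begin{equation}
 \mu_d(n,u)=\sum_{j\ge0}\bigl(N(n,u'+2jd)-N(n,u+2(j+1)d)\bigr),
 \qquad u'=2d\lceil u/d\rceil-u. \label{eq:mu}
\end{equation}

\begin{theorem}\label{thm:smith}
Let \(\ell\) be the least positive integer not dividing \(m+1\). If
\begin{equation}
                m\le1\quad\text{or}\quad n-m<4\ell, \label{eq:threshold}
\end{equation}
then \(G_{n,m}\) has a special Smith form over \(\ZZ[X,Y]\), whose \(i\)th
entry from the end is the product of the \(\Theta_d\) with
\(\mu_d(n,u)\ge i\). In every other case \(G_{n,m}\) has no Smith form, even
over \(\ZZ[w,w^{-1}]\) after the substitution \(X=Y=w+w^{-1}\).
\end{theorem}

For \(m=0\), every region except the outer white one lies immediately inside
exactly one loop. Hence \(YG_{2k,0}\) weights all regions of the sphere, and
it is the chromatic-join matrix \(J_k(X,Y)\) \cite[\S2]{argunov}. A Dyck
path of maximum height \(h\) has \(S(P)=\{2,\dots,h+1\}\). So the case
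\(m=0\) is the theorem of Argunov \cite[Theorem~1]{argunov}, which settled
two conjectures of Miller and Stanton \cite{ms}. The case \(m=1\) is
equivalent to it, since \(G_{2k,0}=XG_{2k-1,1}\). The new cases are those
with \(m\ge2\). There the maximum of a path no longer determines its entry,
and the entries need not form a chain under divisibility.

We work in the two-coloured Temperley--Lieb category \cite{elias,hazi}. Let
\(K\) be the fraction field of \(R\), and let \(R\subseteq\OO\subseteq K\) be
a ring. Write \(\TT_\OO(i,j)\) for the \(\OO\)-span of the diagrams with
\(i\) lower and \(j\) upper endpoints and a white leftmost region. In a
product \(\xi\eta\) the factor \(\xi\) is on top, and loops are removed with
the weights above. A star denotes reflection in a horizontal line, and
\(\xi\otimes1\) has an extra strand on the right. The diagram \(U_k\) has a
cup and a cap at positions \(k,k+1\). A \emph{lower arc} joins two lower
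endpoints, and an \emph{upper arc} joins two upper endpoints.

The Jones--Wenzl projector \(f_k=f_k^*\in\TT_K(k,k)\) is the unique element
with identity coefficient \(1\) such that \(\xi f_k=0\) for every diagram
\(\xi\) with a lower arc. For \(k\ge1\) it satisfies Wenzl's recurrence and
the partial trace formula, in which the rightmost strand is closed:
\begin{equation}
 f_{k+1}=f_k\otimes1-\frac{[k]}{[k+1]}(f_k\otimes1)U_k(f_k\otimes1),\qquad
 \operatorname{pTr}f_k=\frac{[k+1]}{[k]}f_{k-1}. \label{eq:jw}
\end{equation}
See \cite[\S4]{elias} and \cite[\S2]{hazi}; Hazi's parameters are \(-X\) and
\(-Y\). We also use \cite[Theorem~A]{hazi}: \(f_k\) has coefficients in
\(\OO\) if and only if all the quantum binomial coefficients
\(\prod_{i=1}^j[k+1-i]/[i]\), \(0\le j\le k\), are units of \(\OO\).

The plan of the proof follows \cite{argunov}: B\'ezout identities give a
unitriangular row operation, and a comparison of determinants shows that the
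quotient is unimodular. The row operation is different. Argunov inserts
single projectors at a highest gap, whereas we use projections that depend
on the whole path. For one colour, the orthogonal path basis and the
determinant are classical \cite{westbury,dfgg,rsa}. The idea that suitable
sums of path idempotents are regular at a root of unity goes back to Goodman
and Wenzl \cite{gw}, and it underlies the modular projectors of
\cite{bls,mspencer}. Martin, Sen\'ecal and Spencer \cite{mss} use those
projectors to study the one-colour forms over localizations of \(\ZZ[x]\) at
maximal ideals. K\"unzer and Nebe \cite{kn} found the elementary divisors
over \(\ZZ\) for two-row Specht modules of the symmetric group, which is the
specialization \(X=Y=2\). Over \(\ZZ[q,q^{-1}]\), K\"unzer and Mathas
\cite{km} diagonalized the Gram matrices of hook Specht modules, which
include \(s=1\), and gave Specht modules with no diagonal form.

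\section{Integral elimination by commuting projections}
\label{sec:elimination}

Let \(W_\OO(n,u)\) be the quotient of \(\TT_\OO(u-1,n)\) by the span of the
diagrams with a lower arc. Put \(W_\OO(n,0)=0\). The link states form a
basis of \(W_\OO(n,u)\), and \(\TT_\OO(n,n)\) acts on the left. Let
\(\langle\xi,\eta\rangle\) be the identity coefficient of \(\xi^*\eta\).
This symmetric form has Gram matrix \(G_{n,u-1}\). For \(n\ge1\) define
\begin{align*}
 \iota&:W_K(n-1,u-1)\to W_K(n,u),& \iota\xi&=\xi\otimes1,\\
 \delta&:W_K(n-1,u+1)\to W_K(n,u),&
      \delta\xi&=(\xi f_u\otimes1)(1_{u-1}\otimes\cup).
\end{align*}
The second map is well defined because \(f_u\) kills diagrams with a lower
arc. Both maps commute with \(\TT_K(n-1,n-1)\), which acts on the target
through \(\eta\mapsto\eta\otimes1\). The first lemma is the two-colour
version of the splitting in \cite{westbury,rsa}, with its denominator
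recorded.

\begin{lemma}\label{lem:split}
We have
\[
 \langle\iota\xi,\iota\eta\rangle=\langle\xi,\eta\rangle,\qquad
 \langle\iota\xi,\delta\eta\rangle=0,\qquad
 \langle\delta\xi,\delta\eta\rangle=\frac{[u+1]}{[u]}\langle\xi,\eta\rangle .
\]
On link states, \(\iota P=P\up\) and
\(\delta P-P\dn\in[u]^{-1}\iota W_R(n-1,u-1)\). In particular, if \([u]\) is
a unit of \(\OO\), then
\begin{equation}
 W_\OO(n,u)=\iota W_\OO(n-1,u-1)\oplus\delta W_\OO(n-1,u+1). \label{eq:split}
\end{equation}
\end{lemma}
\begin{proof}
The statements involving only \(\iota\) are immediate. In the mixed pairing,
every diagram of \(\xi^*\eta\in\TT_K(u,u-2)\) has a lower arc, so
\(\xi^*\eta f_u=0\). In the last pairing,
\[
 (\delta\xi)^*\delta\eta=\operatorname{pTr}(f_u\xi^*\eta f_u)
       =\langle\xi,\eta\rangle\operatorname{pTr}f_u,
\]
and \eqref{eq:jw} gives the scalar.

Expand \(f_u\) in \(\delta P\). The identity term joins the last defect of
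\(P\) to the point \(n\), and gives \(P\dn\). Every other diagram of \(f_u\)
has an arc between two adjacent lower endpoints. Unless these endpoints are
\(u-1\) and \(u\), the term vanishes in \(W_K(n,u)\). If they are, this arc
and the cup connect the lower endpoint \(u-1\) to the point \(n\). Hence
\(\delta P-P\dn\) is a combination of states in which \(n\) is a defect.

To bound its denominator, we show that
\([k]f_k=g_k(f_{k-1}\otimes1)\) for some \(g_k\in\TT_R(k,k)\). Take
\(g_1=1\). The element \(f_{k-1}\otimes1\otimes1\) commutes with \(U_k\) and
is absorbed by \(f_k\otimes1\). So \eqref{eq:jw} allows the choice
\(g_{k+1}=[k+1]-(g_k\otimes1)U_k\). Therefore
\[
          [u]\,\delta P=(Pg_u\otimes1)(1_{u-1}\otimes\cup)f_{u-1}.
\]
Right multiplication by \(f_{u-1}\) is the identity on \(W_K(n,u)\), so this
vector lies in \(W_R(n,u)\). When \([u]\) is a unit, the vectors \(\iota P\)
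and \(\delta P\) are thus obtained from the link states by a unitriangular
matrix over \(\OO\). This gives \eqref{eq:split}.
\end{proof}

Starting from the empty diagram, define \(o_{P\up}=\iota o_P\) and
\(o_{P\dn}=\delta o_P\). By the lemma and induction, the \(o_P\) form an
orthogonal basis of \(W_K(n,u)\), and
\begin{equation}
 o_P\in P+\sum_{Q<P}R'\,Q,\qquad
 R'=R[\Theta_2^{-1},\dots,\Theta_{n+1}^{-1}]. \label{eq:triangular}
\end{equation}
Section~\ref{sec:det} deduces from Lemma~\ref{lem:split} and a count of
paths that
\begin{equation}
                    \det G_{n,m}=\prod_P D_P. \label{eq:det}
\end{equation}
For \(d\ge2\) define a projection \(E_d\) of \(W_K(n,u)\) by
\[
 E_do_P=\begin{cases}o_P,&d\in S(P),\\0,&d\notin S(P).\end{cases}
\]
Let \(\OO_e\) be the localization of \(R\) at the prime ideal
\((\Theta_e)\). The next two lemmas show that \(E_d\) has no pole along
\(\Theta_e\) when one of \(d,e\) divides the other.

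Appending a level \(u\) with \(d\nmid u\) does not change \(r_d\), and
\(r_d\ne u\). For paths \(P\up\) and \(Q\dn\) ending at such a level, it
follows that
\begin{equation}
 d\in S(P\up)\iff d\in S(P),\qquad
 d\in S(Q\dn)\iff d\mid u+1\ \text{ or }\ d\in S(Q). \label{eq:rule}
\end{equation}

\begin{lemma}\label{lem:multiple}
If \(d\mid e\), then \(E_d\) preserves \(W_{\OO_e}(n,u)\). Moreover
\(\langle E_d\xi,\eta\rangle\in\Theta_d\OO_d\) for all
\(\xi,\eta\in W_{\OO_d}(n,u)\).
\end{lemma}
\begin{proof}
Use induction on \(n\), for all \(u\) at once. If \(n=0\) or \(d\mid u\),
then \(E_d=0\). Otherwise \(e\nmid u\), so \([u]\) is a unit of \(\OO_e\)
and \eqref{eq:split} holds over that ring. By \eqref{eq:rule},
\[
 E_d\,\iota=\iota E_d,\qquad
 E_d\,\delta=\begin{cases}\delta,&d\mid u+1,\\
                          \delta E_d,&d\nmid u+1.\end{cases}
\]
The first assertion follows. For the second, take \(e=d\). The two summands
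are orthogonal, and Lemma~\ref{lem:split} multiplies their forms by \(1\)
and by \([u+1]/[u]\in\OO_d\). The induction hypothesis applies to the first
summand, and to the second when \(d\nmid u+1\). When \(d\mid u+1\), the
factor \([u+1]/[u]\) itself lies in \(\Theta_d\OO_d\).
\end{proof}

\begin{lemma}\label{lem:divisor}
If \(e\ge2\) and \(e\mid d\), then \(E_d\) preserves \(W_{\OO_e}(n,u)\).
\end{lemma}
\begin{proof}
For \(t\le n\) and a level \(v\) that can be reached in \(t\) steps, put
\[
 z_{t,v}=\sum_{P,Q}\bigl(G_{t,v-1}^{-1}\bigr)_{P,Q}\,Pf_{v-1}Q^*
            \in\TT_K(t,t).
\]
The sum is over states with \(t\) points and \(v-1\) defects. Let \(C\) be a
state in \(W_K(t,v')\). If \(v'<v\), then \(Q^*C\) has an upper arc, and
\(f_{v-1}Q^*C=0\). If \(v'>v\), then \(Q^*C\) has a lower arc, and again
\(z_{t,v}C=0\). If \(v'=v\), then
\(f_{v-1}Q^*C=\langle Q,C\rangle f_{v-1}\), and \(z_{t,v}C=Cf_{v-1}=C\).
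Let \(Z_{t,v}\) be the action of \(z_{t,v}\otimes1_{n-t}\) on \(W_K(n,u)\).
Since \(\iota\) and \(\delta\) are equivariant, \(Z_{t,v}\) fixes \(o_P\)
when \(p_t=v\) and kills it otherwise.

Suppose that \(e\mid v\). No path ending at \(v\) has \(e\in S(P)\), so
\(G_{t,v-1}\) is invertible over \(\OO_e\) by \eqref{eq:det}. For
\(0<i<v\), the integer \(e\) divides \(v-i\) exactly when it divides \(i\).
By \eqref{eq:theta} each \([v-i]/[i]\) is then a unit of \(\OO_e\), and
Hazi's criterion shows that \(f_{v-1}\) has coefficients in \(\OO_e\). Thus
\(Z_{t,v}\) preserves \(W_{\OO_e}(n,u)\).

Sorting the paths by their last visit to a multiple of \(d\) gives
\[
 E_d=\sum_{t\le n}\ \sum_{\substack{v>u\\ d\mid v}}Z_{t,v}
       \prod_{t<t'\le n}\Bigl(1-\sum_{d\mid v'}Z_{t',v'}\Bigr).
\]
All the levels \(v,v'\) in this formula are multiples of \(e\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
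By \eqref{eq:triangular}, the matrix of \(E_d\) on link states has entries
in \(R'\). The ring \(R\) has unique factorization. Hence
Lemmas~\ref{lem:multiple} and~\ref{lem:divisor} give a common denominator
\(\Delta_d\) for these entries which is a product of powers of primes
\(\Theta_e\) with \(e\) incomparable to \(d\). By \eqref{eq:theta} there are
\(\alpha_d,\beta_d\in R\) with \(\alpha_d\Delta_d+\beta_d\Theta_d=1\). Put
\[
                 A_d=\alpha_d\Delta_dE_d+\beta_d\Theta_d\,I .
\]
These operators preserve \(W_R(n,u)\). They are diagonal in the basis
\(o_P\), so they commute, and \(A_do_P=o_P\) whenever \(d\in S(P)\).
Lemma~\ref{lem:multiple} gives
\begin{equation}
 \langle A_d\xi,\eta\rangle\in R\cap\Theta_d\OO_d=\Theta_dR
 \qquad(\xi,\eta\in W_R(n,u)). \label{eq:divisible}
\end{equation}
Define the rows of \(L\) by
\[
          \sum_Q L_{P,Q}\,Q=\Bigl(\prod_{d\in S(P)}A_d\Bigr)P .
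\]
The product on the right fixes \(o_P\). It also preserves the \(K\)-span of
the \(o_Q\) with \(Q<P\), which is the span of the states \(Q<P\). So \(L\)
is lower unitriangular over \(R\). Any factor \(A_d\) can be moved to the
front of the product. By \eqref{eq:divisible}, row \(P\) of \(LG_{n,m}\) is
therefore divisible by each \(\Theta_d\) with \(d\in S(P)\), and hence by
\(D_P\). Thus \(LG_{n,m}=DV\) with \(V\) over \(R\), and \eqref{eq:det}
gives \(\det V=1\).
\end{proof}

\section{The determinant}
\label{sec:det}

We prove \eqref{eq:mu} and \eqref{eq:det}. The argument uses only
Lemma~\ref{lem:split}, the rule \eqref{eq:rule}, and the usual reflection of
a path in a critical level, as in \cite{gw}.

\begin{lemma}\label{lem:reflect}
Suppose that \(d\nmid u\). Let \(c\) be the least multiple of \(d\) above
\(u\), and let \(u'=2c-u\). Then \(\mu_d(n,u)+\mu_d(n,u')=N(n,u')\).
\end{lemma}
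\begin{proof}
A path ending at \(u\) has \(d\in S(P)\) exactly when \(r_d(P)=c\). After
its last visit to \(c\), it stays strictly between \(c-d\) and \(c\). A path
ending at \(u'\) has \(d\notin S(P)\) exactly when \(r_d(P)=c\). After its
last visit to \(c\), it stays strictly between \(c\) and \(c+d\). Since
\(c-d\ge0\), reflecting this final part in the level \(c\) is a bijection
between the two sets.
\end{proof}

Applying the lemma alternately to \(u,u',u+2d,u'+2d,\dots\) gives
\eqref{eq:mu}. Next, the change of basis in Lemma~\ref{lem:split} is
unitriangular, so
\[
 \det G_{n,m}=\det G_{n-1,m-1}\,\det G_{n-1,m+1}
            \Bigl(\frac{[u+1]}{[u]}\Bigr)^{N(n-1,u+1)} .
\]
An empty matrix has determinant \(1\), and \(G_{0,0}=(1)\). In view of
\eqref{eq:theta}, formula \eqref{eq:det} follows by induction from
\[
 \mu_d(n,u)=\mu_d(n-1,u-1)+\mu_d(n-1,u+1)
    +(\mathbf1_{d\mid u+1}-\mathbf1_{d\mid u})\,N(n-1,u+1),
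\]
where \(\mu_d(n-1,0)=0\). For \(d\nmid u\) this identity is
\eqref{eq:rule}, because \(\mu_d(n-1,u+1)=0\) when \(d\mid u+1\). For
\(d\mid u\) its left side is zero, and its right side is zero by
Lemma~\ref{lem:reflect} applied to \((n-1,u-1)\).

\section{The threshold for a Smith form}
\label{sec:smith}

Fix \(n\) and \(m\), and put \(\cA_d=\{P:d\in S(P)\}\). Two sets are
\emph{nested} if one contains the other.

\begin{lemma}\label{lem:nested}
If \eqref{eq:threshold} holds, then \(\cA_d\) and \(\cA_e\) are nested
whenever \(d\mid e\). If it fails, there are \(d\) and \(e\) such that
\(e/d\) is a prime power and \(\cA_d,\cA_e\) are not nested.
\end{lemma}
\begin{proof}
Suppose that \(d\mid e\), \(P\in\cA_e\setminus\cA_d\) and
\(Q\in\cA_d\setminus\cA_e\). Then neither \(d\) nor \(e\) divides \(u\). Let
\(b\) be the multiple of \(d\) with \(b<u<b+d\), and let \(c\) be the least
multiple of \(e\) above \(u\). We have \(r_d(Q)=b+d\). If \(c=b+d\), this
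would also be \(r_e(Q)\), contrary to \(Q\notin\cA_e\). Hence
\(c\ge b+2d\). The path \(P\) visits \(c\), so it visits a multiple of
\(d\), and the last one it visits is \(b\). In particular \(b>0\), so
\(2\le d<u\) and \(m\ge2\). In passing from \(c\) to \(b\), the path falls
at least \(2d\) times. Thus \(s\ge2d\ge2\ell\), and \eqref{eq:threshold}
fails.

Conversely, let \(m\ge2\) and \(s\ge2\ell\), and put \(d=\ell\). Since
\(u-1\nmid u\), we have \(d<u\). So \(b=jd<u<b+d\) for some \(j\ge1\). The
integer \(j+2\ge3\) has a prime power divisor \(k\ge3\). Put \(e=kd\). Then
\(b+2d\) is the only multiple of \(e\) in the interval \([b,b+2d]\).
Consider the paths with the monotone runs
\[
 P:\ 1\nearrow b+2d\searrow b\nearrow u,\qquad
 Q:\ 1\nearrow b+d\searrow u .
\]
Each has at most \(2d\le s\) falls. Prefix copies of \(\up\dn\) until each
has exactly \(s\). Then \(P\in\cA_e\setminus\cA_d\) and
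\(Q\in\cA_d\setminus\cA_e\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smith}]
Assume \eqref{eq:threshold}. Write \(\Theta_T=\prod_{d\in T}\Theta_d\), and
start from the diagonal entries \(\Theta_{S(P)}\) of
Theorem~\ref{thm:diagonal}. Suppose that two entries
\(\Theta_T,\Theta_{T'}\) have index sets that are not nested. By
Lemma~\ref{lem:nested}, each element of \(T\setminus T'\) is incomparable to
each element of \(T'\setminus T\). So \(F=\Theta_{T\setminus T'}\) and
\(F'=\Theta_{T'\setminus T}\) satisfy \(\alpha F+\beta F'=1\) for some
\(\alpha,\beta\in R\). Both outer factors in
\[
 \begin{pmatrix}\alpha&\beta\\-F'&F\end{pmatrix}
 \begin{pmatrix}F&0\\0&F'\end{pmatrix}
 \begin{pmatrix}1&-\beta F'\\1&\alpha F\end{pmatrix}
 =\begin{pmatrix}1&0\\0&FF'\end{pmatrix}
\]
have determinant \(1\). We may therefore replace \(T,T'\) by
\(T\cap T',T\cup T'\). If every index set containing \(d\) contains \(e\),
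this remains true after the replacement, so the step can be repeated. It
strictly increases \(\sum|T|^2\) and preserves the number of sets containing
each \(d\). The process thus ends with a chain of sets, in which \(d\)
belongs to the \(\mu_d(n,u)\) largest. Conjugation by a signed permutation
matrix of determinant \(1\) puts them in order.

Now suppose that \eqref{eq:threshold} fails. Take \(d\) and \(e\) from
Lemma~\ref{lem:nested}, with \(e/d\) a power of the prime \(p\), and take
\(P\in\cA_e\setminus\cA_d\) and \(Q\in\cA_d\setminus\cA_e\). Work in
\(\ZZ[w,w^{-1}]\), where the \(\Theta_j\) become unit multiples of the
polynomials \(\Phi_j(w^2)\). No two of these have a common prime factor.
Modulo \(p\), the polynomial \(\Phi_e\) is a power of \(\Phi_d\). Hence some
maximal ideal contains both \(\Theta_d\) and \(\Theta_e\). Localize at it.

Let \(k\) be the number of paths outside \(\cA_d\). If a Smith form existed,
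the ideal of \(k\)-by-\(k\) minors would be principal. By
Theorem~\ref{thm:diagonal}, this ideal is generated by the products of \(k\)
diagonal entries of \(D\). By Nakayama's lemma one of these products would
divide all the others. The only product not divisible by \(\Theta_d\) is the
one over the complement of \(\cA_d\), so it must be that one. Exchanging
\(P\) for \(Q\) in it gives \(D_P\mid D_Q\). This is impossible, since the
nonunit \(\Theta_e\) divides \(D_P\) and has no prime factor in common with
\(D_Q\). A Smith form over \(\ZZ[X,Y]\), or over \(\ZZ[x]\) at \(X=Y=x\),
would specialize to one over \(\ZZ[w,w^{-1}]\), so these are excluded too.
\end{proof}

\section{Localizations and the connected matrix}

Theorem~\ref{thm:diagonal} changes the row and column bases separately.
After localization, the same projections split the form by a single change
of basis. For one colour, compare the Jantzen filtrations of \cite{mss}.

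\begin{corollary}
Let \(\mathfrak p\) be a prime ideal of \(R\), and let
\(C=\{2\le d\le n+1:\Theta_d\in\mathfrak p\}\). Then
\(W_{R_{\mathfrak p}}(n,u)\) is an orthogonal sum of free modules \(W_T\),
\(T\subseteq C\). The rank of \(W_T\) is the number of paths with
\(S(P)\cap C=T\), and its form is \(\Theta_T\) times a unimodular form.
\end{corollary}
\begin{proof}
For \(d\in C\) the identity \(\alpha_d\Delta_d+\beta_d\Theta_d=1\) gives
\(\Delta_d\notin\mathfrak p\), so \(E_d\) is defined over
\(R_{\mathfrak p}\). Let \(W_T\) be the image of
\(\prod_{d\in T}E_d\prod_{d\in C\setminus T}(1-E_d)\). These images are
orthogonal direct summands of the stated ranks, and they are free because
the ring is local. By Lemma~\ref{lem:multiple} the form on \(W_T\) is
divisible by \(\Theta_T\). By \eqref{eq:det} the determinants of the divided
forms multiply to a unit.
\end{proof}

For \(m\ge1\), the matrix \(G_{n,m}(0,0)\) has an entry \(1\) exactly when
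the glued picture consists of \(m\) through strands and no loop. It is the
analogue with defects of the connected matrix of \cite[\S5]{argunov}.

\begin{corollary}
The cokernel of \(G_{n,m}(0,0)\) over \(\ZZ\) has one cyclic summand for
each path \(P\). This summand is infinite if \(2\in S(P)\). Otherwise its
order is \(\prod_p p^{\nu_p(P)}\), where \(p\) runs over the primes and
\(\nu_p(P)\) counts the \(k\ge1\) with \(2p^k\in S(P)\).
\end{corollary}
\begin{proof}
Specialize Theorem~\ref{thm:diagonal}. We have \(\Theta_2(0,0)=0\). For
\(d>2\), the number \(|\Theta_d(0,0)|=|\Phi_d(-1)|\) is \(p\) if
\(d=2p^k\), and is \(1\) for all other \(d\).
\end{proof}

\section{Specht modules with two rows or two columns}

We use the conventions of \cite[\S\S2--3]{km}. The Hecke algebra
\(\mathcal H\) of the symmetric group over \(\Lambda=\ZZ[q,q^{-1}]\) has
generators with \((T_i-q)(T_i+1)=0\). The permutation module
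\(M^\lambda=x_\lambda\mathcal H\) has an orthogonal basis
\(x_\lambda T_\sigma\), indexed by distinguished coset representatives, with
norms \(q^{\operatorname{len}\sigma}\). The Specht module
\(S^\lambda\subseteq M^\lambda\) is generated by
\(z_\lambda=x_\lambda T_{w_\lambda}y_{\lambda'}\), where \(\lambda'\) is the
conjugate partition. Write \(G(\lambda)\) for its Gram matrix, and
\(h_\lambda(q)\) for the product of \(1+q+\dots+q^{h-1}\) over the hook
lengths \(h\) of \(\lambda\).

\begin{corollary}\label{cor:specht}
Let \(\lambda=(m+s,s)\) and \(\phi_P=\prod_{d\in S(P)}\Phi_d(q)\). Over
\(\ZZ[q,q^{-1}]\), the matrix \(G(\lambda)\) is equivalent to
\(\diag(\phi_P)\), and \(G(\lambda')\) is equivalent to
\(\diag(h_\lambda(q)/\phi_P)\). Each of them has a Smith form if and only if
\(m\le1\) or \(s<2\ell\).
\end{corollary}
\begin{proof}
Put \(q=w^2\) and \(\Lambda'=\ZZ[w,w^{-1}]=\Lambda\oplus w\Lambda\). We
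first recall the standard tensor model of \(S^\lambda\) over \(\Lambda'\).
Encode a row-standard tableau by the word \(\omega\) whose \(i\)th letter is
\(+\) if \(i\) is in the first row and \(-\) otherwise. The length of the
corresponding \(\sigma\) is the number \(\operatorname{inv}\omega\) of pairs
in which a minus precedes a plus. The vectors
\(\varepsilon_\omega=(-w)^{-\operatorname{inv}\omega}x_\lambda T_\sigma\)
are orthonormal. We regard them as tensor products of vectors
\(\varepsilon_+,\varepsilon_-\).

Represent a cup by \(\gamma=\varepsilon_{+-}+w^{-1}\varepsilon_{-+}\) and a
cap by \(w\gamma^{\mathsf T}\). The two zigzag relations hold, and a loop
has value \(w+w^{-1}\). The operator \(q-T_i\) kills words with equal
letters in positions \(i,i+1\). On \(\varepsilon_{+-},\varepsilon_{-+}\) in
these positions its matrix is
\(\bigl(\begin{smallmatrix}q&w\\w&1\end{smallmatrix}\bigr)\). Hence
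\(q-T_i=wU_i\). Let \(\xi_P\) be the image of \(\varepsilon_+^{\otimes m}\)
under the diagram \(P\). Caps kill \(\varepsilon_{++}\), so the span of the
\(\xi_P\) is stable under every \(U_i\), and
\[
 \langle\xi_P,\xi_Q\rangle=w^{-s}\,G_{n,m}(w+w^{-1},w+w^{-1})_{P,Q}.
\]
By \eqref{eq:det} the \(\xi_P\) are independent. The vector
\(x_\lambda T_{w_\lambda}\) has the word \((+-)^s{+}^m\), and
\(y_{\lambda'}=\prod_{i=1}^s(1-q^{-1}T_{2i-1})\). So \(z_\lambda\) is a unit
multiple of \(\xi_{P_0}\), where \(P_0=(\up\dn)^s\up^m\) is the lowest path.
The diagram \(U_i\) turns a valley at steps \(i,i+1\) into a peak, with
coefficient \(1\), and all paths are reached from \(P_0\) by such moves.
Thus the \(\xi_P\) form a basis of \(S^\lambda\otimes\Lambda'\).

We now descend to \(\Lambda\). Reversing the two signs on an arc \((i,j)\)
contributes a factor \(w^{-1}\) to \(\xi_P\) and increases
\(\operatorname{inv}\omega\) by the odd number \(j-i\). Hence all
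coefficients of \(\xi_P\) in the basis \(x_\lambda T_\sigma\) have the same
parity in \(w\). Multiplying some of the \(\xi_P\) by \(w\) therefore gives
a \(\Lambda\)-basis of \(S^\lambda\). Let \(\Gamma\) be its Gram matrix.
After this diagonal rescaling, Theorem~\ref{thm:diagonal} gives
\(L'\Gamma=\diag(\phi_P)V'\) over \(\Lambda'\), with \(L'\) unitriangular
and \(V'\) invertible. The parts even in \(w\) satisfy
\(L_0\Gamma=\diag(\phi_P)V_0\) over \(\Lambda\), and \(L_0\) is still
unitriangular. So \(\det V_0=\det V'\). This is a unit of \(\Lambda'\) lying
in \(\Lambda\), and hence a unit of \(\Lambda\).

At \(X=1+q\), \(Y=1+q^{-1}\), each \(\Theta_d\) becomes a unit multiple of
\(\Phi_d(q)\). Under \eqref{eq:threshold}, the operations of
Section~\ref{sec:smith} thus bring \(\diag(\phi_P)\) to a Smith form over
\(\Lambda\). Otherwise Theorem~\ref{thm:smith} excludes a Smith form even
over \(\Lambda'\). Finally, \cite[Proposition~5.9]{km} states that
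\(G(\lambda)\) is equivalent to a diagonal matrix \(D\) exactly when
\(G(\lambda')\) is equivalent to \(h_\lambda(q)D^{-1}\), and that one has a
Smith form exactly when the other does.
\end{proof}

\section{A third colour}

Gram determinants are also known for regions of more than two colours
\cite{hlr}. Theorem~\ref{thm:diagonal} does not extend to that setting, even
without defects. Name three colours by their weights \(X,Y,Z\), and colour
the eight boundary intervals of a disk \(Y,X,Y,Z,Y,X,Y,Z\). Three
noncrossing matchings respect this colouring. The first cuts off all four
intervals of colours \(X\) and \(Z\) separately. The second joins the two of
colour \(X\), and the third joins the two of colour \(Z\). Weighting the
regions of the glued sphere gives the matrix \(XYZ\,M\), where
\[
 M=\begin{pmatrix}XZ&Z&X\\Z&YZ&1\\X&1&XY\end{pmatrix},\qquad
 \det M=XZ(XY-1)(YZ-1).
\]
Suppose that \(M\) had a diagonal form over \(\mathbb Q[X,Y,Z]\). Each of
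the four prime factors of \(\det M\) would divide exactly one diagonal
entry. At \((X,Y,Z)=(0,1,0)\), \((0,1,1)\) and \((1,1,0)\), the vanishing
factors are respectively \(\{X,Z\}\), \(\{X,YZ-1\}\) and \(\{Z,XY-1\}\), and
\(M\) has rank \(2\) each time. All four factors would therefore divide the
same entry, and the other two entries would be units. But \(M(1,1,1)\) has
rank \(1\).

\section{Small cases}

For \(n=4\) and \(m=0\), the states are \(P=\up\dn\up\dn\) and
\(Q=\up\up\dn\dn\). Here \(E_2=I\), \(E_3P=0\) and \(E_3Q=Q-P/X\). The
identity \(YX-\Theta_3=1\) gives \(A_3Q=Q-YP\), and
\[
 \begin{pmatrix}1&0\\-Y&1\end{pmatrix}
 \begin{pmatrix}X^2&X\\X&XY\end{pmatrix}
 =\begin{pmatrix}X&0\\0&X(XY-1)\end{pmatrix}
 \begin{pmatrix}X&1\\-1&0\end{pmatrix}.
\]

The first matrix without a Smith form is \(G_{10,2}\), of size \(90\). For
\(m=2\), a path with maximum level \(k\) has entry
\(\Theta_4\cdots\Theta_k\), multiplied by \(X\) if its last step falls. At
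\(n=10\) the multiplicities are as follows.
\[
 \begin{array}{c|ccccc}
 &1&\Theta_4&\Theta_4\Theta_5&\Theta_4\Theta_5\Theta_6
       &\Theta_4\Theta_5\Theta_6\Theta_7\\\hline
 1&16&18&7&1&0\\
 X&0&21&19&7&1
 \end{array}
\]
The obstruction comes from the entries \(X\Theta_4\Theta_5\) and
\(\Theta_4\Theta_5\Theta_6\), because \(\Theta_6=XY-3\) and the ideal
\((X,3)\) is not principal. Thus \((6,4)\) is the smallest two-row partition
whose Gram matrix has a diagonal form but no Smith form over
\(\ZZ[q,q^{-1}]\).

As a check against independent data, take \(\lambda=(22,3)\) and \(q=1\).
Only prime powers \(d\) contribute. Formula \eqref{eq:mu} with \(n=25\) and
\(u=20\) gives \(\mu_3=274\), \(\mu_7=275\), \(\mu_{11}=24\) and
\(\mu_{23}=1\). The resulting integer Smith factors are
\(1,\,7,\,21,\,231,\,5313\), with multiplicities \(1725,\,1,\,250,\,23,\,1\).
This agrees with L\"ubeck's table \cite{luebeck}.

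\paragraph{Declaration.}
This paper was written by an AI system. No software was run, and the proofs
do not depend on the examples of the last section.

\end{document}
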